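\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\baselinestretch}{1.1}

\newcommand{\B}[1]{\mathbf{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Short Proofs of Asymptotic Size Ramsey Results\\ for Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pikhurko proved that $\hat r(F_{1,n},\dots,F_{q,n},F_{q+1},\dots,F_r)/n$ converges to a fractional size Ramsey number, where $F_{q+1},\dots,F_r$ are fixed bipartite graphs and each $F_{i,n}$ is a bipartite graph with one side blown up in proportion to $n$. We give a short proof of this theorem, with the same error term. It needs neither a vertex elimination lemma nor compactness.

We also replace the Farkas Lemma, in his solution for complete bipartite graphs, by a single convex combination. Finally, we prove directly that $\hat r(K_{2,n},K_{2,n})=18n-15$ for large $n$, with exactly two extremal graphs.
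\end{abstract}

\section{Introduction}

Write $G\to(F_1,\dots,F_r)$, and say that $G$ \emph{arrows} this tuple, if every colouring of $E(G)$ with colours from $[r]=\{1,\dots,r\}$ yields, for some $i$, a copy of $F_i$ in colour $i$. The \emph{size Ramsey number} $\hat r(F_1,\dots,F_r)$ is the least value of $e(G)$ among such graphs.

Erd\H os, Faudree, Rousseau and Schelp~\cite{EFRS} introduced this parameter and asked how $\hat r(K_{s,n},K_{s,n})$ grows when $s$ is fixed. For $s=2$, Faudree, Rousseau and Sheehan~\cite{FRS} conjectured the value $18n-15$.

Pikhurko~\cite{P} answered the question and confirmed the conjecture for large $n$. His main theorem~\cite[Theorem~5]{P} concerns any tuple $\B F_n$ of bipartite graphs of which some `dilate' with $n$ and the others are fixed. It states that $\hat r(\B F_n)$ equals $\hat r(\B F)n$ up to an explicit error term, where $\hat r(\B F)$ is the optimum of a fractional problem in which graphs are replaced by \emph{weights}. He solved this problem for complete bipartite graphs by linear programming duality, and treated further cases in~\cite{P2}. Later, Conlon, Fox and Wigderson~\cite{CFW} used balanced random colourings to determine $\hat r(K_{s,n},K_{s,n})$ up to a constant factor whenever $n=\Omega(s\log s)$. We know of no earlier proof of the general theorem other than Pikhurko's.

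His proof has four steps. The first bounds the order of nearly optimal weights, by removing vertices of small degree one at a time and lifting fractional colourings back. The second finds an optimal weight by compactness. The last two pass from weights to graphs and from graphs to weights.

Here we show that the first two steps are unnecessary. The passage from graphs to weights produces weights of bounded order by itself, and these can be fed back into the passage from weights to graphs. The two passages also become short. Instead of building the error term into every vertex class, colour class and embedding, we absorb it once, by working at scale $n+\delta$ in one direction and $n-\delta$ in the other. The definitions, the counting of colour patterns and the use of the vertices of large degree are taken from~\cite{P}, but no result of that paper is assumed. The proof is in Section~\ref{sec:limit}.

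Section~\ref{sec:complete} treats complete bipartite graphs. For them, the fractional colourings with no forbidden subgraph form a convex set, and this gives~\cite[Theorem~6]{P} without any duality. The same section contains the exact result for $K_{2,n}$. Section~\ref{sec:general} extends the main theorem in two directions suggested in~\cite{P}.

All references to statements and proofs of~\cite{P} are to its arXiv version; we have not compared this with the journal text.

\section{Definitions}

The notions in this section come from~\cite{P}.

For a bipartite graph $F$ with parts $V_1(F)$ and $V_2(F)$, and for $A\subset V_1(F)$, let $F^A$ be the set of those $y\in V_2(F)$ whose neighbourhood $\Gamma(y)$ equals $A$.

A \emph{weight} $\B f$ on a finite set $V(\B f)$ assigns a real $f_A\ge0$ to each $A\subset V(\B f)$. Its \emph{order} is $v(\B f)=|V(\B f)|$ and its \emph{size} is $e(\B f)=\sum_A|A|f_A$. A vertex is \emph{isolated} if it lies in no $A$ with $f_A>0$. Bipartite graphs $F_n$ with $V_1(F_n)=V(\B f)$ form a \emph{dilatation} of $\B f$ if $|F_n^A|=f_An+o(n)$ for all $A$, and $F_n^A=\emptyset$ whenever $f_A=0$. For instance, the graphs $K_{s,\lceil tn\rceil}$ dilate the weight $\B k_{s,t}$ on $[s]$ whose only non-zero entry is $t$, at the set $[s]$.

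There are two kinds of containment in a weight $\B g$.
\begin{itemize}
\item For a graph $F$, we write $F\subset\B g$ if there are a bipartition $U\cup W$ of $F$ and an injection $h:U\to V(\B g)$ such that, for each $y\in W$, the set $h(\Gamma(y))$ lies in some $B$ with $g_B>0$.
\item For a weight $\B f$ without isolated vertices, we write $\B f\subset\B g$ if there are an injection $h:V(\B f)\to V(\B g)$ and reals $w_{A,B}\ge0$, vanishing unless $h(A)\subset B$, such that
\[
\sum_B w_{A,B}\ge f_A\quad\text{and}\quad\sum_A w_{A,B}\le g_B
\]
for all $A\subset V(\B f)$ and all $B\subset V(\B g)$ respectively.
\end{itemize}

A \emph{pattern} on a set $L$ is a tuple $P=(P_1,\dots,P_r)$ of disjoint subsets of $L$. It \emph{splits} the set $P_1\cup\dots\cup P_r$, so each $A\subset L$ is split by $r^{|A|}$ patterns. Colouring the edges from a vertex $y\notin L$ to $L$ is the same as giving $y$ a pattern that splits $\Gamma(y)\cap L$.

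A \emph{colouring} $\B c$ of a weight $\B g$ assigns a real $c_P\ge0$ to each pattern on $V(\B g)$ so that
\begin{equation}\label{eq:colouring}
\sum_{P\text{ splits }A}c_P>g_A\qquad\text{for all }A\subset V(\B g).
\end{equation}
Its $i$-th colour class is the weight $\B c_i$ on $V(\B g)$ given by
\begin{equation}\label{eq:class}
c_{i,B}=\sum_{P:\,P_i=B}c_P.
\end{equation}

\section{Existence of the Limit}\label{sec:limit}

Fix $r\ge q\ge1$ and a tuple
\[
\B F=(\B F_1,\dots,\B F_r)=(\B f_1,\dots,\B f_q,F_{q+1},\dots,F_r)
\]
of $q$ weights and $r-q$ bipartite graphs, all non-empty and without isolated vertices. We write $\B g\to\B F$ if every colouring $\B c$ of $\B g$ has $\B F_i\subset\B c_i$ for some $i$, and we put
\[
\hat r(\B F)=\inf\{e(\B g)\mid\B g\to\B F\}.
\]
For $i\in[q]$ fix a dilatation $(F_{i,n})$ of $\B f_i$. Let $\B F_n=(F_{1,n},\dots,F_{q,n},F_{q+1},\dots,F_r)$ and
\[
f_0=f_0(n)=\max_{i\in[q]}\max_A\bigl|\,|F_{i,n}^A|-f_{i,A}n\,\bigr|=o(n).
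\]

Let $v_0$ be the largest order of a member of $\B F$, and let $\mu$ be the least positive entry of $\B f_1,\dots,\B f_q$. For an integer $l\ge1$ put
\[
m_l=v_0l(2r)^l,\qquad\delta=\delta_{l,n}=(f_0+2^l)/\mu.
\]
The choice of $\delta$ ensures that
\begin{equation}\label{eq:scale}
(n-\delta)f_{i,A}+2^l\le|F_{i,n}^A|\le(n+\delta)f_{i,A}-2^l\qquad\text{whenever }f_{i,A}>0.
\end{equation}

\begin{lemma}\label{lm:up}
If $\B g\to\B F$ and $v(\B g)\le l$, then $\hat r(\B F_n)\le(n+\delta_{l,n})\,e(\B g)+m_l$ for every $n$.
\end{lemma}

\begin{proof}
Let $N=n+\delta$. Take the bipartite graph $G$ with $V_1(G)=V(\B g)$ and $|G^A|=\lfloor Ng_A\rfloor+v_0r^l$ for all $A$. It has at most $Ne(\B g)+m_l$ edges. We show that $G\to\B F_n$.

Given a colouring of $E(G)$, delete all vertices of $V_2(G)$ whose pattern occurs fewer than $v_0$ times. Each $G^A$ loses at most $(v_0-1)r^l$ vertices, so it keeps more than $Ng_A$. Define $Nc_P$ to be the number of remaining vertices with pattern $P$. Then $\B c$ is a colouring of $\B g$, so $\B F_i\subset\B c_i$ for some $i$, by means of an injection $h$. Let $H$ consist of the remaining vertices and the edges of colour $i$ between them, so that $|H^B|=Nc_{i,B}$.

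If $i>q$, then $h$ extends greedily to an embedding of $F_i$ into $H$, since every non-empty $H^B$ has at least $v_0$ vertices.

If $i\le q$, reserve $\lfloor Nw_{A,B}\rfloor$ vertices of $H^B$ for $A$, using disjoint sets for different $A$. In total at least $Nf_{i,A}-2^l$ vertices are reserved for $A$, and each is joined in $H$ to all of $h(A)$. By~\eqref{eq:scale} they can accommodate $F_{i,n}^A$. Thus $H$ contains $F_{i,n}$.
\end{proof}

\begin{lemma}\label{lm:down}
There is $l=l(\B F)$ such that, for every large $n$, some weight $\B g_n\to\B F$ of order at most $l$ satisfies $\hat r(\B F_n)\ge(n-\delta_{l,n})\,e(\B g_n)-m_l$.
\end{lemma}

\begin{proof}
There is an integer $t=t(\B F)$ such that, for large $n$, all members of $\B F_n$ are subgraphs of $K_{v_0,tn}$. In any $r$-colouring of $K_{rv_0,\,r^{rv_0}tn}$, some pattern on the first side occurs at least $tn$ times, and one of its parts has at least $v_0$ elements. Hence $\hat r(\B F_n)\le Cn$ for some $C=C(\B F)$.

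Take $G\to\B F_n$ with $\hat r(\B F_n)$ edges, and let $L$ be its set of vertices of degree at least $\mu n/2$. Then $|L|\le l:=\lceil4C/\mu\rceil$. For $A\subset L$ let $G^A=\{y\notin L\mid\Gamma(y)\cap L=A\}$. Put $N=n-\delta$, which is positive for large $n$, and define $\B g=\B g_n$ on $L$ by
\[
Ng_A=|G^A|+r^l.
\]
Then $Ne(\B g)\le e(G)+m_l$. We show that $\B g\to\B F$.

Let $\B c$ be a colouring of $\B g$. We have $\sum_{P\text{ splits }A}\lfloor Nc_P\rfloor\ge Ng_A-r^l=|G^A|$. So we can colour the edges between $L$ and its complement using each pattern $P$ at most $Nc_P$ times. Give colour $1$ to all other edges. For some $i$, there is an embedding $h$ of the $i$-th member of $\B F_n$ in colour $i$.

If $i>q$, then $i\ne1$, so $h^{-1}(L)$ and its complement form a bipartition of $F_i$. Every pattern that we used has $c_P>0$, and therefore $F_i\subset\B c_i$.

If $i\le q$, then $h$ maps $V_1(F_{i,n})$ into $L$, since these vertices have degree at least $\mu n-f_0\ge\mu n/2$. Let $Nw_{A,B}$ count the vertices of $F_{i,n}^A$ whose image lies outside $L$ and has a pattern with $P_i=B$. Then $w_{A,B}=0$ unless $h(A)\subset B$, and $\sum_Aw_{A,B}\le c_{i,B}$. When $f_{i,A}>0$, \eqref{eq:scale} gives $N\sum_Bw_{A,B}\ge|F_{i,n}^A|-l\ge Nf_{i,A}$. Thus $\B f_i\subset\B c_i$.
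\end{proof}

The main theorem follows by using Lemma~\ref{lm:up} twice.

\begin{theorem}[{Pikhurko~\cite[Theorem~5]{P}}]\label{th:main}
There is a constant $M=M(\B F)$ such that
\[
\bigl|\hat r(\B F_n)-\hat r(\B F)\,n\bigr|\le M(1+f_0)
\]
for all large $n$. In particular, $\hat r(\B F_n)/n$ converges to $\hat r(\B F)$.
\end{theorem}

\begin{proof}
Let $\rho=\hat r(\B F)$, and take $l$ and $\B g_n$ from Lemma~\ref{lm:down}. As $\rho\le e(\B g_n)$, we have
\begin{equation}\label{eq:lower}
(n-\delta_{l,n})\rho-m_l\le(n-\delta_{l,n})\,e(\B g_n)-m_l\le\hat r(\B F_n).
\end{equation}
For any fixed $\B g\to\B F$, Lemma~\ref{lm:up} (with $v(\B g)$ in place of $l$) gives $\limsup\hat r(\B F_n)/n\le e(\B g)$. Hence $\limsup\hat r(\B F_n)/n\le\rho$, and \eqref{eq:lower} forces $e(\B g_n)$ to converge to $\rho$.

Now fix $n$, apply Lemma~\ref{lm:up} to $\B g_k$, and let $k$ tend to infinity. All the $\B g_k$ have order at most $l$, so
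\[
\hat r(\B F_n)\le(n+\delta_{l,n})\rho+m_l.
\]
Together with~\eqref{eq:lower}, this proves the theorem with $M=2^l\rho/\mu+m_l$.
\end{proof}

\noindent\textbf{Remark.} The proof did not need the infimum $\hat r(\B F)$ to be attained, but this now follows. After discarding superfluous isolated vertices, the graph $G$ in Lemma~\ref{lm:down} has $O(n)$ vertices, so the entries of $\B g_n$ are bounded. After relabelling, a subsequence converges to a weight of size $\hat r(\B F)$ and order at most $l$. As noted in~\cite{P}, \emph{a limit of arrowing weights is arrowing}: since \eqref{eq:colouring} is strict, a colouring of the limit also colours all nearby weights. (The vertex elimination of~\cite[Lemma~3]{P} gives a better value of $l$, which Theorem~\ref{th:main} does not require.)

\section{Complete Bipartite Graphs}\label{sec:complete}

In this section
\[
\B F=(\B k_{s_1,t_1},\dots,\B k_{s_q,t_q},K_{s_{q+1},t_{q+1}},\dots,K_{s_r,t_r}),
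\]
where $t_i\ge s_i$ for $i>q$. Call a non-negative vector $\B c$, indexed by the patterns on a set $L$, \emph{free} if $\B F_i\not\subset\B c_i$ for all $i$. By the definitions, this means that every $i\in[r]$ and every $s_i$-element set $S\subset L$ satisfy
\begin{equation}\label{eq:free}
\sum_{P:\,P_i\supset S}c_P<t_i\quad\text{if }i\le q,\qquad
\sum_{P:\,P_i\supset S}c_P=0\quad\text{if }i>q.
\end{equation}
So the free vectors form a convex set. Also, a free vector remains free when it is extended by zeros to a larger ground set.

\begin{theorem}[{Pikhurko~\cite[Theorem~6]{P}}]\label{th:complete}
There are $s\in\mathbb N$ and $t>0$ with $\B k_{s,t}\to\B F$ and $st=\hat r(\B F)$.
\end{theorem}

\begin{proof}
Let $\B g\to\B F$ be a weight on $L$ with all entries positive, and let $m=e(\B g)$. We claim that $\B k_{s,m/s}\to\B F$ for some $s$ with $1\le s\le|L|$.

Suppose not. For each non-empty $A\subset L$, take a free colouring $\B c^A$ of the copy of $\B k_{|A|,m/|A|}$ on $A$, extended by zeros. The convex combination
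\[
\B c=\sum_{A\ne\emptyset}\frac{|A|\,g_A}{m}\,\B c^A
\]
is free. It satisfies~\eqref{eq:colouring} for each $A\ne\emptyset$, because the term indexed by $A$ already does. Increasing the entry at $(\emptyset,\dots,\emptyset)$, which does not occur in~\eqref{eq:free}, we obtain a free colouring of $\B g$. This contradiction proves the claim.

Apply the claim to an arrowing weight of size $\hat r(\B F)$ with $\epsilon$ added to every entry. Let $\epsilon$ tend to $0$ along a sequence on which $s$ is constant. In the limit, $\B k_{s,t}\to\B F$ with $t=\hat r(\B F)/s$. Here $t>0$, since a tiny entry at each pattern $(A,\emptyset,\dots,\emptyset)$ gives a free colouring of the zero weight.
\end{proof}

The graph that Lemma~\ref{lm:up} builds from $\B k_{s,t}$ is a subgraph of $K_{s,\,tn+o(n)}$. So complete bipartite arrowing graphs are asymptotically optimal.

The value of $\hat r(\B F)$ is now found by averaging, as in~\cite{P}. Let $\B a=(a_1,\dots,a_r)$ range over the tuples of non-negative integers with sum $s$ and with $a_i<s_i$ for $i>q$. Let $\tau_s\le\infty$ be the supremum of $\sum_{\B a}w_{\B a}$ over reals $w_{\B a}\ge0$ such that
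\begin{equation}\label{eq:lp}
\sum_{\B a}w_{\B a}\binom{a_i}{s_i}\le t_i\binom s{s_i},\qquad i\in[q].
\end{equation}
Then $\B k_{s,t}$ has a free colouring if and only if $t<\tau_s$. Indeed, given a free colouring, let $w_{\B a}$ be the sum of its entries at the patterns with part sizes $\B a$. Summing~\eqref{eq:free} over $S$ gives~\eqref{eq:lp}. Conversely, take a solution of~\eqref{eq:lp} with sum greater than $t$ and shrink it slightly. Spread each $w_{\B a}$ evenly over the patterns with part sizes $\B a$, and add a tiny amount at each $(A,\emptyset,\dots,\emptyset)$. The resulting colouring satisfies~\eqref{eq:free}. Therefore
\[
\hat r(\B F)=\min_s\,s\tau_s.
\]
Placing $t_i$ on the tuple with $a_i=s$, for each $i\in[q]$, shows that $\tau_s\ge t_1+\dots+t_q$. So the minimum is attained at some $s\le\hat r(\B F)/(t_1+\dots+t_q)$.

For $\B F=(\B k_{p,1},\B k_{p,1})$, add the two constraints~\eqref{eq:lp}. By the convexity of $a\mapsto\binom ap$ on the non-negative integers, it is optimal to use only the tuples with $|a_1-a_2|\le1$, in equal amounts. This recovers Pikhurko's answer to the question of~\cite{EFRS}:
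\[
\hat r(K_{p,n},K_{p,n})=n\cdot\min_{s\ge2p-1}\frac{2s\binom sp}{\binom{\lfloor s/2\rfloor}p+\binom{\lceil s/2\rceil}p}+O(1).
\]

For $p=2$ the exact value can be found without weights. We follow the plan of~\cite[Theorem~11]{P}, with an explicit colouring in place of the limiting argument and the dual inequality. That theorem names only the first of the two extremal graphs below. The second, $K_3+\overline K_{6n-6}$, is $K_{3,6n-6}$ with a triangle added on its small side.

\begin{theorem}
For all large $n$ we have $\hat r(K_{2,n},K_{2,n})=18n-15$. Apart from isolated vertices, the extremal graphs are exactly $K_{3,6n-5}$ and $K_3+\overline K_{6n-6}$.
\end{theorem}

\begin{proof}
In a graph $G$, let $L$ be the set of vertices of degree at least $n$. Given a $2$-colouring, a \emph{cherry} is a monochromatic path of two edges with both ends in $L$. Its \emph{type} consists of its colour and its pair of ends. There is a monochromatic $K_{2,n}$ precisely when some type occurs at least $n$ times.

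First let $G$ be $K_{3,m}$, with $m\ge n$, together with some edges inside the small side $L$. There are six types. Each vertex outside $L$ is the centre of at least one cherry, and its edges can be coloured to give exactly one, of any chosen type. A triangle on $L$ behaves in the same way, while two or fewer edges inside $L$ can be coloured to give none. So $G$ is arrowing if and only if $m\ge6n-5$, or $m=6n-6$ and $L$ spans a triangle. The smallest such graphs are the two in the statement, and each has $18n-15$ edges.

It remains to show that any extremal graph $G$ without isolated vertices has this form. We know that $e(G)<18n$, so $|L|<36$. Define $G^A$ for $A\subset L$ as in Lemma~\ref{lm:down}.

Suppose that $|L|\ge4$. Distribute each $G^A$ as evenly as possible among the patterns that split $A$ into parts whose sizes differ by at most one. Colour the other edges arbitrarily. If $|A|=a\ge2$, the proportion of these patterns in which a given pair from $A$ gets a given colour is
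\[
p_a=\frac12\left(1-\frac{\lfloor a^2/4\rfloor}{\binom a2}\right)\le\frac14.
\]
Since $p_2=0$ and $p_3=p_4=1/6$, we have $p_a\le a/20$ for $a\ne3$. Some pair $x,y\in L$ has $n$ common neighbours in one colour. For $z\in L\setminus\{x,y\}$ put $b_z=|G^{\{x,y,z\}}|$, and let $b=\sum_zb_z<6n$. Then
\[
n\le\frac b6+\frac{18n-3b}{20}+O(1),
\]
so $b\ge6n-O(1)$. Thus all but $O(1)$ edges of $G$ join these $b$ vertices to $L$. Every $z\in L\setminus\{x,y\}$ has degree at least $n$, so $b_z\ge n-O(1)$. There are at least two such $z$, so also $b_z\le5n+O(1)$.

Now recolour so that each of the $b$ vertices is the centre of exactly one cherry. Within $G^{\{x,y,z\}}$ and in each colour, use the ends $xy$, $xz$ and $yz$ for proportions $1/8$, $3/16$ and $3/16$ of the vertices, up to rounding. Every type then occurs at most $\max(6n/8,15n/16)+O(1)<n$ times, a contradiction.

Hence $|L|\le3$. An edge missing $L$ lies in no $K_{2,n}$. A vertex of degree one or two lies in no monochromatic $K_{2,n}$ if its edges get distinct colours. By minimality, $G$ has no such edge or vertex. So $|L|=3$ and every other vertex has neighbourhood $L$, as required.
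\end{proof}

\section{Generalizations}\label{sec:general}

Two extensions of Theorem~\ref{th:main} are proposed without proof in~\cite[Section~5]{P}. In one, a copy is forbidden if it receives fewer than $s$ of the $r$ colours. In the other, each colour has a family of forbidden graphs. The following setting covers the first, and it covers the second for finite families one of which consists of dilatations.

Take any finite list of dilatations and fixed bipartite graphs as in Section~\ref{sec:limit}, and attach a set $I_j\subset[r]$ to its $j$-th member. Forbid the copies of this member whose colours all lie in $I_j$. Assume that the sets $I_j$ cover $[r]$, and that $1\notin I_j$ whenever the $j$-th member is fixed. In the fractional problem, define $\B c_j$ by~\eqref{eq:class} with $\bigcup_{i\in I_j}P_i$ in place of $P_i$.

Then Theorem~\ref{th:main} holds with the same proof: in both lemmas, read $\bigcup_{i\in I_j}P_i$ for $P_i$, and `colours in $I_j$' for `colour $i$'. The two assumptions are used only in Lemma~\ref{lm:down}. The first gives $\hat r(\B F_n)\le Cn$, and the second ensures that a forbidden copy of a fixed graph uses only edges between $L$ and its complement.

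\end{document}
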